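\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Lifting divisors by Hensel's lemma]{Lifting divisors on a generic chain of loops\\ by Hensel's lemma}
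\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cartwright, Jensen, and Payne that rational divisor classes on a generic chain of loops admit lifts of the same rank. The lift is obtained by solving linear equations over the residue field, one unknown in each, and applying Hensel's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Cools, Draisma, Payne, and Robeva determined the special divisors on a generic chain of loops, and conjectured that they all come from divisors of the same rank on any curve with this skeleton \cite[Conj.~1.5]{CDPR}. Let $\Gamma$ be such a chain, with loops $\gamma_1,\ldots,\gamma_g$ as in Figure~\ref{Fig:Chain}. The loop $\gamma_k$ consists of two arcs from $v_k$ to $w_k$, of lengths $\ell_k$ and $m_k$, and $w_k$ is joined to $v_{k+1}$ by a bridge whose length may be zero. Genericity means that
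\begin{equation}\label{Eq:Generic}
n m_k \notin (\ell_k+m_k)\ZZ \quad \text{for all $k$ and all integers $n$ with $0<|n|\leq 2g-2$.}
\end{equation}
The conjecture was proved by Cartwright, Jensen, and Payne in the following form \cite[Thm.~1.1]{CJP}, and our purpose is to give a simpler proof.

\begin{theorem}\label{Thm:Main}
Let $C$ be a smooth projective curve of genus $g$ over a complete valued field $K$ whose residue field is infinite. Assume that the reduction of $C$ is totally split, with skeleton isometric to $\Gamma$. Then each divisor class on $\Gamma$ that is rational over the value group is the tropicalization of a divisor class on $C$, defined over $K$, of the same rank.
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}
\foreach \x in {0,4,8} {
  \draw (\x,0) circle (0.7);
  \fill (\x-0.573,-0.4) circle (1.5pt);
  \fill (\x+0.573,-0.4) circle (1.5pt);
}
\draw (0.573,-0.4)--(1.5,-0.4) (2.5,-0.4)--(3.427,-0.4);
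\draw (4.573,-0.4)--(5.5,-0.4) (6.5,-0.4)--(7.427,-0.4);
\node at (2,-0.4) {$\cdots$};
\node at (6,-0.4) {$\cdots$};
\node at (0,0) {\footnotesize $\gamma_1$};
\node at (4,0) {\footnotesize $\gamma_k$};
\node at (8,0) {\footnotesize $\gamma_g$};
\node at (-0.8,-0.65) {\footnotesize $v_1$};
\node at (0.8,-0.65) {\footnotesize $w_1$};
\node at (3.2,-0.65) {\footnotesize $v_k$};
\node at (4.8,-0.65) {\footnotesize $w_k$};
\node at (7.2,-0.65) {\footnotesize $v_g$};
\node at (8.8,-0.65) {\footnotesize $w_g$};
\node at (4,0.95) {\footnotesize $\ell_k$};
\node at (4,-0.95) {\footnotesize $m_k$};
\end{tikzpicture}
\caption{The chain of loops $\Gamma$.}\label{Fig:Chain}
\end{figure}

The original proof places $W^r_d(C)$ inside an intersection of translates of the theta divisor. It studies this intersection with the uniformization of the Jacobian and Rabinoff's lifting theorem \cite{Rabinoff}. To see that the resulting points lie in $W^r_d(C)$, it compares the cohomology class of $W^r_d(C)$ with a count of tableaux. This lifts the vertex avoiding classes over an algebraically closed field. The other classes are reached by a density argument, and other fields by an analysis of initial degenerations and their tropical multiplicities.

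\begin{remark}
For vertex avoiding classes there are other approaches, due to Jensen and Ranganathan, using logarithmic stable maps \cite[\S4]{JR}, and to He, using the smoothing theorem for Osserman's limit linear series \cite{He}. An independent proof by Amini and Baker, through limit linear series on chains of elliptic curves, is reported in \cite[\S1]{CJP}; we have not seen it. Jensen's recent lifting theorem for Prym divisors \cite{Jensen} follows the outline of the original proof.
\end{remark}

Our strategy is as follows. A class $[D]$ of degree $d$ and rank $r$ comes with a tableau having $r+1$ rows and $g-d+r$ columns, and each box gives a translate of the theta divisor. Under an open condition, the translates in row $i$ force a line bundle to have a section vanishing to order exactly $i-1$ at a fixed point. Hence a line bundle that satisfies the conditions from all the rows has rank at least $r$, and nothing needs to be counted.

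It remains to find such a line bundle. Lifts of $[D]$ are parametrized by a smooth scheme over the valuation ring whose special fiber is a torus, with one coordinate for each loop. We assign general values to the coordinates whose indices are absent from the tableau. Expanding a determinant shows that the equation of the box with entry $k$ then becomes a linear equation in the $k$th coordinate alone, and Hensel's lemma finishes the proof. The argument is the same whether or not $[D]$ is vertex avoiding, and uses neither uniformization nor intersection theory, classical or tropical.

Theorem~\ref{Thm:Main} can fail when the residue field is $\mathbb{F}_3$ \cite[\S1]{CJP}. As a by-product, our proof shows that only small residue fields cause trouble.

\begin{proposition}\label{Prop:Finite}
Theorem~\ref{Thm:Main} remains true if the residue field is finite with at least $3g$ elements.
\end{proposition}

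\begin{remark}
Several ingredients are borrowed. The translates attached to the boxes are those of \cite[\S2.3]{CJP}, and Hensel's lemma is also the last step of that paper, although we use none of its results. Bases with distinct vanishing orders at the ends of a chain are standard in the theory of limit linear series, and appear tropically in \cite{JP}. The link between theta divisors of nodal curves and orientations of dual graphs, which underlies Lemma~\ref{Lem:Theta}, goes back to Beauville \cite{Beauville}; see also \cite{Alexeev,Caporaso}. Our contribution is to observe that these translates give sufficient equations, and that their reductions can be solved by hand over every class.
\end{remark}

\section{Special divisors on the chain of loops}\label{Sec:Chain}

In this section we recall the description of special divisors by tableaux, and attach a divisor of degree $g-1$ to each box. We assume that $g\geq 2$.

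\subsection{Coordinates and tableaux}

We use the coordinates of \cite[\S3]{Pflueger}. Identify $\gamma_k$ with $\RR/(\ell_k+m_k)\ZZ$ so that $w_k=0$ and $v_k=-m_k$. Let $\pi_k\colon\Gamma\to\gamma_k$ be the retraction, which sends everything to the left of $\gamma_k$ to $-m_k$ and everything to the right to $0$. For a divisor $D$ of degree $d$, put
\begin{equation}\label{Eq:Xi}
\xi_k(D)=(k-1)m_k+\sum_{x\in\Gamma}D(x)\,\pi_k(x)\ \in\ \gamma_k .
\end{equation}
Since $(\pi_1,\ldots,\pi_g)$ is the Abel-Jacobi map based at $w_g$, there is a linear equivalence of divisors
\begin{equation}\label{Eq:Normal}
D\sim \xi_1(D)+\cdots+\xi_g(D)+(d-g)w_g .
\end{equation}

We need one direction of the combinatorial classification in \cite[Thm.~4.6]{CDPR}, which we quote in Pflueger's formulation.

\begin{proposition}[{\cite[Thm.~1.4]{Pflueger}}]\label{Prop:Tableau}
Let $D$ have degree $d$ and rank at least $r\geq 0$, and suppose that $s=g-d+r$ is positive. Then there is a function
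\[
t\colon\{1,\ldots,r+1\}\times\{1,\ldots,s\}\to\{1,\ldots,g\},
\]
strictly increasing in each variable, such that $\xi_k(D)=(j-i)m_k$ whenever $k=t(i,j)$.
\end{proposition}

Note that $r+s\leq t(r+1,s)\leq g$. The tableau $t$ is injective. Indeed, two boxes with the same entry would have the form $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. Then $0<(j-i)-(j'-i')<r+s$, contradicting \eqref{Eq:Generic}. An index $k$ that is not an entry of $t$ is called \emph{lingering}.

\subsection{A divisor of degree \texorpdfstring{$g-1$}{g-1} for each box}

For a divisor $N$ of degree $g-1$, set
\[
I(N)=\{k \mid \xi_k(N)=0\}.
\]
We will see in Lemma~\ref{Lem:Theta} that this set lists the variables in the equation of the corresponding theta divisor.

Fix $D$ and $t$ as in Proposition~\ref{Prop:Tableau}. If $k=t(i,j)$, let $p_{ij}$ be the point of $\gamma_k$ with coordinate $m_k$. By \eqref{Eq:Generic}, it is neither $v_k$ nor $w_k$. We add a zeroth column by setting $t(i,0)=0$ and $p_{i0}=v_1$. For $1\leq i\leq r+1$ and $0\leq j\leq s$, define
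\begin{equation}\label{Eq:E}
E_{ij}=(p_{i0}+\cdots+p_{is})-p_{ij}-iv_1-(r+1-i)w_g .
\end{equation}
Then $D+E_{ij}$ has degree $g-1$.

\begin{proposition}\label{Prop:Boxes}
For $j\geq 1$, the index $t(i,j)$ belongs to $I(D+E_{ij})$, and all other elements of this set are lingering. All elements of $I(D+E_{i0})$ are lingering.
\end{proposition}

\begin{proof}
Let $k=t(a,b)$ with $b\geq1$, and let $\nu$ be the number of $c\in\{0,\ldots,s\}\smallsetminus\{j\}$ with $t(i,c)<k$. By \eqref{Eq:Xi}, we have $\xi_k(D+E_{ij})=nm_k$, where
\[
n=(i-a)+(b-\nu)+\epsilon .
\]
Here $\epsilon=1$ if $a=i$ and $b\neq j$, accounting for the point $p_{ib}$ on $\gamma_k$, and $\epsilon=0$ otherwise.

If $a<i$, then $t(i,b)>k$, so $\nu\leq b$ and $n>0$. If $a>i$, then $t(i,b)<k$, so $\nu\geq b$ and $n<0$. In both cases $|n|\leq r+s\leq g$. If $a=i$, then $n$ is $2$, $0$, or $1$ according as $j<b$, $j=b$, or $j>b$. By \eqref{Eq:Generic}, $nm_k$ is zero in $\gamma_k$ exactly when $(a,b)=(i,j)$.
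\end{proof}

\begin{example}
Take $(g,r,d)=(4,1,3)$ and the tableau with rows $(1,2)$ and $(3,4)$. Measuring $\xi_k$ in units of $m_k$, the coordinates of $D$ are $(0,1,-1,0)$, and those of $D+E_{ij}$ are as follows.
\[
\begin{array}{c|ccc}
 & j=0 & j=1 & j=2\\ \hline
i=1 & (2,2,-2,-1) & (\mathbf{0},2,-2,-1) & (1,\mathbf{0},-2,-1)\\
i=2 & (2,3,2,2) & (1,2,\mathbf{0},2) & (1,2,1,\mathbf{0})
\end{array}
\]
\end{example}

\section{Construction of the lift}

We now compute the reductions of translates of the theta divisor, show that the translates given by \eqref{Eq:E} control the rank, and deduce Theorem~\ref{Thm:Main}. We first recall some standard facts about models.

\subsection{Models and multidegrees}\label{Sec:Models}

Let $R$ be the valuation ring of $K$ and $\kappa$ its residue field. By hypothesis, $C$ has a semistable model $\fC$ over $R$ whose special fiber has rational components, with all components, nodes, and branches defined over $\kappa$. Its dual graph is $\Gamma$, where a node with \'etale local equation $xy=c$ gives an edge of length $\val(c)$. A point of $\Gamma$ is \emph{rational} if its distances to the vertices lie in the value group, and a divisor class is rational if it has a representative supported on such points \cite[\S3]{BR}. The following facts hold over $K$ and its finite extensions.

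\begin{enumerate}
\item[(a)] By blowing up at nodes, we can refine $\fC$ so that any given finite set of rational points consists of vertices. Each component has a smooth $\kappa$-point, which lifts to $C(K)$. Thus every rational point of $\Gamma$ is the tropicalization of a $K$-point.

\item[(b)] If a line bundle on a refinement has multidegree $F$, viewed as a divisor on $\Gamma$, then its generic fiber tropicalizes to $[F]$ \cite[Thm.~2.6]{KRZB}. Twisting by a vertical Cartier divisor, we can replace $F$ by any equivalent divisor $F+\operatorname{div}(\phi)$ supported on vertices. Explicitly, add a constant to $\phi$ so that $\phi(v)=\val(\lambda_v)$ with $\lambda_v\in K^*$ at each vertex $v$. The twisting divisor has equation $\lambda_v$ along the smooth part of the component $X_v$, and $\lambda_vx^n$ at a node $xy=c$, where $x$ is the coordinate on $X_v$ and $n$ is the outgoing slope of $\phi$. Its degree on $X_v$ is the sum of the outgoing slopes.

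\item[(c)] Line bundles of multidegree zero on $\fC$ are parametrized by a smooth $R$-scheme $J=\Pic^0_{\fC/R}$, and there is a universal line bundle because $\fC$ has a section \cite[9.4/1 and 8.1/4]{BLR}. The special fiber of $J$ is $\GG_m^g$. Its point $(z_1,\ldots,z_g)$ is obtained from the trivial bundle by multiplying the gluing at one node of $\gamma_k$ by $z_k$, for each $k$ \cite[9.2/8]{BLR}. The same description holds after pulling back to a refinement.

\item[(d)] The rank of a line bundle on $C$ is at most the rank of its tropicalization \cite{Baker,AB}.
\end{enumerate}

\subsection{Reductions of theta divisors}

Assume that $g\geq2$. Let $K'$ be a finite extension of $K$ over which $v_1$ and $w_g$ are rational, with valuation ring $R'$ and residue field $\kappa'$. The other points $v_k$ and $w_k$ have valence at least three, so they are always rational. For $\alpha\in J(R')$, write $L_\alpha$ for the corresponding line bundle on $C_{K'}$. By (b), it tropicalizes to zero.

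\begin{lemma}\label{Lem:Theta}
Let $\cN$ be a divisor of degree $g-1$ on $C_{K'}$, supported on $K'$-points, and let $N=\Trop(\cN)$. There is a closed subscheme $\Theta\subset J_{R'}$, locally defined by one equation, such that
\[
\Theta(R')=\{\alpha\in J(R') \mid h^0(L_\alpha(\cN))>0\},
\]
and whose special fiber is defined in $\GG_m^g$ by a polynomial
\[
f=\sum_{S\subseteq I(N)}c_S\prod_{k\in S}z_k
\]
in which every coefficient $c_S\in\kappa'$ is nonzero.
\end{lemma}

\begin{proof}
By \eqref{Eq:Normal}, $N$ is equivalent to $F=\xi_1(N)+\cdots+\xi_g(N)-w_g$. Choose a refinement $\fC'$ of $\fC_{R'}$ whose dual graph $G$ has among its vertices the images of the points of $\cN$ and all the points $v_k$, $w_k$, and $\xi_k(N)$. Taking the closure of $\cN$ and twisting as in (b), we extend $\cO(\cN)$ to a line bundle $M$ on $\fC'$ of multidegree $F$.

Let $\cM$ be the tensor product of $M$ and the universal bundle on $\fC'\times J_{R'}$, and let $q$ be the projection to $J_{R'}$. The complex $Rq_*\cM$ is perfect and commutes with base change \cite[Tag 0B91]{Stacks}. On fibers it has cohomology only in degrees $0$ and $1$, with $h^0=h^1$, so it is locally given by a square matrix with cokernel $R^1q_*\cM$. The determinants of these matrices define a subscheme $\Theta$ with the required $R'$-points. Its ideal is the zeroth Fitting ideal of $R^1q_*\cM$, so we may compute its special fiber from any presentation of $H^1$ over $\kappa'[z_1^{\pm1},\ldots,z_g^{\pm1}]$.

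Since $F(v)\geq-1$, the bundle $M$ has no $H^1$ on any component $X_v\cong\PP^1$. The normalization sequence therefore gives a presentation by the square matrix
\[
\delta\colon\bigoplus_v H^0(X_v,M)\to\bigoplus_e M|_e,
\qquad
(\sigma_v)_v\mapsto\big(\sigma_{e^+}(e)-z_e\,\sigma_{e^-}(e)\big)_e .
\]
Here $e$ runs over the nodes, $e^+$ and $e^-$ are the ends of the corresponding edge, and $z_e$ equals $z_k$ for one edge of each loop $\gamma_k$ and $1$ for all other edges.

Each row of $\delta$ is a sum of two terms, one for each end of the edge. Expanding by multilinearity, $\det\delta$ becomes a sum over the orientations of $G$, where each edge points to the end whose term is chosen. The matrix of a summand has one block for each vertex $v$. Up to scaling rows, this block evaluates sections of $\cO_{\PP^1}(F(v))$ at the distinct nodes directed into $v$. It is invertible exactly when there are $F(v)+1$ such nodes. Thus the orientations with indegree $F(v)+1$ at every $v$ contribute nonzero monomials, and the others contribute zero.

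One such orientation is obtained by directing all bridges to the left, directing both arcs of $\gamma_k$ from $w_k$ to $\xi_k(N)$ if $k\notin I(N)$, and directing $\gamma_k$ cyclically if $k\in I(N)$. Two orientations have the same indegrees if and only if they differ by reversing edge-disjoint directed cycles. Hence the contributing orientations arise from this one by reversing any subset of the loops $\gamma_k$ with $k\in I(N)$. Reversing $\gamma_k$ switches the exponent of $z_k$ between $0$ and $1$ and leaves the other exponents unchanged. So $\det\delta$ is a monomial times a polynomial of the stated form.
\end{proof}

\subsection{Equations for the Brill-Noether locus}

The next statement holds on any smooth projective curve of genus $g$. Let $r\geq 0$ and $s=g-d+r\geq1$. Choose distinct points $P$, $Q$, and $P_{ij}$, defined over the ground field, for $1\leq i\leq r+1$ and $1\leq j\leq s$. Put $P_{i0}=P$ and, in parallel with \eqref{Eq:E},
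\begin{equation}\label{Eq:CurlyE}
\cE_{ij}=(P_{i0}+\cdots+P_{is})-P_{ij}-iP-(r+1-i)Q \qquad (0\leq j\leq s).
\end{equation}

\begin{proposition}\label{Prop:Equations}
Let $L$ be a line bundle of degree $d$. If $h^0(L)\geq r+1$, then $h^0(L(\cE_{ij}))>0$ for all $i$ and all $j\geq1$. The converse holds provided that $h^0(L(\cE_{i0}))=0$ for all $i$.
\end{proposition}

\begin{proof}
For $j\geq1$ the negative part of $\cE_{ij}$ has degree $r$, which gives the first claim.

For the converse, let $L_i=L(\cE_{i0}+P)$, so that $L(\cE_{ij})=L_i(-P_{ij})$. The bundle $L_i$ has degree $g$ and $h^0(L_i(-P))=0$. It therefore has a unique nonzero section up to scale, and this section does not vanish at $P$. By hypothesis it vanishes at each of $P_{i1},\ldots,P_{is}$, so it is a section of
\[
L_i(-P_{i1}-\cdots-P_{is})=L\big(-(i-1)P-(r+1-i)Q\big).
\]
As a section of $L$, it vanishes to order exactly $i-1$ at $P$. The $r+1$ sections obtained in this way are linearly independent.
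\end{proof}

\subsection{Proof of the lifting theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $D$ be a divisor of degree $d$ and rank $r$ supported on rational points. By (a), it lifts to a divisor $\cD$ supported on $C(K)$. By (d), it suffices to find a line bundle on $C$ that tropicalizes to $[D]$ and has $h^0\geq r+1$. If $r=-1$, or if $s=g-d+r\leq0$, then $\cO(\cD)$ will do, by Riemann-Roch. When $g=1$ the only other class is zero, which lifts to $\cO_C$. We may therefore assume that $g\geq2$, $r\geq0$, and $s\geq1$.

If $v_1$ and $w_g$ are rational, let $K'=K$. Otherwise we move these two points, whose positions do not affect the conclusion. Choose $n>2g-2$ invertible in $K$, and place them so that $m_k$ is $1/n$ times the length of $\gamma_k$ for $k=1,g$. Then \eqref{Eq:Generic} still holds, and both points are rational over a finite Galois extension $K'$, obtained by adjoining all $n$th roots of two elements of $K$.

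Take a tableau $t$ as in Proposition~\ref{Prop:Tableau}. Lift $v_1$, $w_g$, and the $p_{ij}$ with $j\geq 1$ to points $P$, $Q$, and $P_{ij}$ of $C(K')$, and define $\cE_{ij}$ by \eqref{Eq:CurlyE}. Lemma~\ref{Lem:Theta}, applied to $\cD+\cE_{ij}$, gives a subscheme $\Theta_{ij}\subset J_{R'}$ and a polynomial $f_{ij}$. By Proposition~\ref{Prop:Boxes},
\[
f_{ij}=A_{ij}+B_{ij}\,z_{t(i,j)}\qquad\text{for } j\geq1,
\]
and $A_{ij}$, $B_{ij}$, and $f_{i0}$ are nonzero polynomials in the lingering variables alone. Since $\kappa$ is infinite, we can choose values $u_k\in\kappa^*$ for the lingering variables at which none of these polynomials vanishes. The $g$ equations
\[
z_k=u_k\quad(k\text{ lingering}),\qquad f_{ij}=0\quad(j\geq1)
\]
then define a single reduced point $\bar\alpha\in\GG_m^g(\kappa')$, with $z_{t(i,j)}=-A_{ij}(u)/B_{ij}(u)$. This point lies on none of the $\Theta_{i0}$.

Let $U\subset J$ be an affine open set containing the image of $\bar\alpha$, and for each lingering $k$ choose $h_k\in\cO(U)$ reducing to $z_k-u_k$. Let $Z\subset U_{R'}$ be the intersection of the zero schemes of the $h_k$ with the $\Theta_{ij}$ for $j\geq1$. It is locally defined by $g$ equations in a smooth $R'$-scheme of relative dimension $g$, and its special fiber is the reduced point $\bar\alpha$. The Jacobian matrix of these equations is thus invertible at $\bar\alpha$, and by Hensel's lemma $Z(R')$ consists of exactly one point $\alpha$. It lies on $\Theta_{ij}$ precisely when $j\geq1$, so Proposition~\ref{Prop:Equations} gives
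\[
h^0(L_\alpha(\cD))\geq r+1 .
\]

The bundle $L_\alpha(\cD)$ tropicalizes to $[D]$, so it only remains to check that it is defined over $K$. Let $\alpha'\in U(R')$ be a conjugate of $\alpha$ under $\Gal(K'/K)$. Since $\cD$ and the $h_k$ are defined over $K$, we have $h_k(\alpha')=0$ and $h^0(L_{\alpha'}(\cD))\geq r+1$. By the first part of Proposition~\ref{Prop:Equations}, $\alpha'$ lies in $Z(R')$, so $\alpha'=\alpha$. Hence $\alpha\in U(R)$, and $L_\alpha(\cD)$ comes from a line bundle on $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Finite}]
The size of $\kappa$ was used twice. In (a), we needed a smooth $\kappa$-point on each component. This exists because every point of $\Gamma$ has valence at most $2g$. We also needed to choose $u$. If there is a lingering index, then $(r+1)s\leq g-1$, so the number of polynomials $A_{ij}$, $B_{ij}$, and $f_{i0}$ is $(r+1)(2s+1)\leq 3g-3$. Their product is nonzero and has degree at most $3g-3<|\kappa^*|$ in each variable. It is therefore nonzero at some point with coordinates in $\kappa^*$.
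\end{proof}

\end{document}
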